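# The non-principal blocks of the Harada–Norton group without condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiss, Müller, Noeske and Thackray determined the decomposition matrices of HN and HN.2 in characteristics 2 and 3 by large computations with modules. We give a proof for all non-principal blocks that needs no such computation. The new part concerns the 3-block of defect 2. We prove directly that it is Morita equivalent to the principal block of the Higman–Sims group, and read off its decomposition matrix. The principal blocks are not reproved.

## 1. Known results and what is new

The main theorem of [HMNT] gives all decomposition matrices of $G=\mathrm{HN}$ and $G.2$ in characteristics 2 and 3. I know of no other proof of the whole theorem.

**This paper falls short of a new proof of that whole theorem.** It treats every non-principal block completely. The principal blocks of both groups, in both characteristics, still depend on the computations in [HMNT].

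The only difficult non-principal block is the 3-block $B$ of $G$ of defect 2. In [HMNT] it takes three rounds of computation:

1. Condensing a permutation module of degree 273 030 912 leaves 44 candidate matrices.
2. Condensing tensor products with two different idempotents, and matching the results, leaves ten.
3. Condensing a further tensor product, of dimension 30 560 816, leaves one.

Starting from the resulting matrix, and using further computations, Koshitani and Müller [KM] proved that $B$ is Morita equivalent to the principal 3-block $b$ of HS. We reverse this order.

**Theorem 1.** The blocks $b$ and $B$ are Morita equivalent, with $\psi_i$ corresponding to $x_i$ in the table below. Thus the displayed decomposition matrix of $b$ is also that of $B$. In column order, the simple $B$-modules have dimensions
$$8910,\quad 16929,\quad 270864,\quad 1159191,\quad 1305072,\quad 40338,\quad 3362391.$$

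Here $\mathrm{Irr}(b)=\{\psi_i\}$, $\mathrm{Irr}(B)=\{x_i\}$, and $u$ lies in class $3A$ of the relevant group.

| $i$ | $\psi_i(1)$ | $\psi_i(u)$ | $x_i(1)$ | $x_i(u)$ | $W_1$ | $W_2$ | $W_3$ | $W_4$ | $W_5$ | $W_6$ | $W_7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 1 | 1 | 8910 | 27 | 1 | . | . | . | . | . | . |
| 2 | 154 | 1 | 16929 | 27 | . | 1 | . | . | . | . | . |
| 3 | 22 | 4 | 270864 | 189 | . | . | 1 | . | . | . | . |
| 4 | 1408 | 4 | 1185030 | 189 | 1 | 1 | . | 1 | . | . | . |
| 5 | 1925 | −1 | 1354320 | −27 | 1 | . | . | . | 1 | 1 | . |
| 6 | 770 | 5 | 1575936 | 216 | . | . | 1 | . | 1 | . | . |
| 7 | 3200 | −4 | 2784375 | −189 | 1 | . | 1 | 1 | 1 | 1 | . |
| 8 | 2750 | 5 | 4561920 | 216 | . | . | . | 1 | . | 1 | 1 |
| 9 | 1750 | −5 | 4809375 | −216 | . | 1 | 1 | 1 | . | . | 1 |

The matrix for HS is due to Humphreys [Hu]. The simple $b$-modules $W_1,\dots,W_7$ have dimensions $1,154,22,1253,748,1176,321$.

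What is new is the proof, which assumes no decomposition number of HN. Substituted into [HMNT], it removes computations 1 and 3 and makes $B$ independent of computation 2.

The comparison with HS, and the plan of showing that a stable equivalence preserves simple modules, come from [KM]. The extra ingredient is a test for simplicity using ordinary characters (Lemma 6). With it, a few permutation characters suffice. Section 7 deals with the other non-principal blocks by known arguments.

## 2. Results and data used

Until Section 7, $k$ is algebraically closed of characteristic $p=3$. A *$p$-permutation module* is a direct summand of a permutation module.

### General results

For (P1)–(P3), see [Br1] and [La2, II.12].

**(P1)** A $p$-permutation module $X$ lifts uniquely to a $p$-permutation lattice. Call its ordinary character $\chi_X$. For two such modules, $\dim\mathrm{Hom}(X,Y)=\langle\chi_X,\chi_Y\rangle$.

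**(P2)** For a $p$-subgroup $D$, the Brauer quotient $X(D)$ is a $p$-permutation module for $N(D)/D$. The construction is transitive and compatible with blocks, and
$$k[\Omega](D)=k[\Omega^D],\qquad \dim X(D)\equiv\dim X \pmod p,\qquad \dim X(\langle v\rangle)=\chi_X(v)$$
for a $p$-element $v$. We have $X(D)\ne0$ exactly when $D$ lies in a vertex of a summand of $X$.

The map $Y\mapsto Y(D)$ is a bijection from indecomposable $p$-permutation modules with vertex $D$ to indecomposable projective $N(D)/D$-modules. The multiplicity of $Y$ as a summand of $X$ equals that of $Y(D)$ in $X(D)$.

**(P3)** For each $D$, exactly one indecomposable $p$-permutation module with vertex $D$ has the trivial module as a quotient (the Scott module).

We also use three facts about stable equivalences.

**(S1)** (Broué's gluing theorem [Br2]; this form is a special case of [Li2, Theorem 1.2].) Let two blocks have a common abelian defect group $P$, on which the two normalizers induce the same automorphisms. Suppose that for each $D\le P$ the Brauer homomorphism $\mathrm{Br}_D$ sends each block to a single block. Let $M$ be an indecomposable $p$-permutation bimodule between the blocks with diagonal vertex $\Delta P$. If $M(\Delta D)$ induces a Morita equivalence between the centralizer blocks for every $1\ne D\le P$, then $M$ and its dual induce a stable equivalence of Morita type.

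**(S2)** [Li1, Theorem 2.1] An indecomposable bimodule inducing a stable equivalence of Morita type between blocks of positive defect sends each simple module to an indecomposable non-projective module. If all these images are simple, it induces a Morita equivalence.

**(S3)** [La2, II.2.7–2.8] A nonzero map from a module without projective summands to a simple module does not factor through a projective module.

### Groups and ordinary characters

The following group-theoretic facts come from the ATLAS [At].

- $|G|_3=3^6$, and $G$ contains $A_{12}$, $L=U_3(8){:}3$ and $H.2$, where $H=2.\mathrm{HS}$. We regard $b$ as the principal block of $H$.
- For $Q=\langle u\rangle$ with $u\in3A$, we have $C_G(Q)=Q\times A_9$ and $N_G(Q)/Q\cong S_9$. Elements of order 9 in $G$ cube into class $3B$.
- In HS, a Sylow 3-normalizer is $2\times(3^2{:}SD_{16})$. There is one class of elements of order 3, with centralizer $3\times S_5$.
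- An element of order 3 in $U_3(8)$ either is the cube of an element of order 9 or has centralizer $3\times L_2(8)$.

We need the following identities, which involve only ordinary character tables. Characters are named by their degrees, and $133ab$ means $133a+133b$. Constituents in $B$ or $b$ are bold, and only these matter below.

$$
\begin{aligned}
1_{A_{12}}^G={}&1+133ab+760+3344+\mathbf{8910}+\mathbf{16929}+35112ab\\
&+267520+365750+406296, &&(1)\\
1_{A_{11}}^G={}&1_{A_{12}}^G+9405+653125+\mathbf{1185030}+2031480\\
&+2375000+2407680+3878280, &&(2)\\
1_L^G={}&1+760+3344+9405+35112ab+267520+\mathbf{270864}\\
&+374528ab+656250ab+\mathbf{1185030}+1361920abc\\
&+\mathbf{1575936}+2407680+\mathbf{4561920}, &&(3)\\
1_{H.2}^G={}&1+3344+\mathbf{8910}+9405+\mathbf{16929}+214016\\
&+267520+365750+653125, &&(4)\\
1_H^G={}&1_{H.2}^G+760+214016+\mathbf{270864}+1053360. &&(5)
\end{aligned}
$$

In HS, let $J=4.2^4{:}S_5$, and let $\varepsilon$ be the sign character of its quotient $S_5$. Then

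$$
\begin{aligned}
1_J^{\mathrm{HS}}&=\mathbf1+77+\mathbf{154}+175+693+825+1056+1386+\mathbf{1408}, &&(6)\\
21_{M_{22}}^{\mathrm{HS}}&=\mathbf{22}+77+175+231+\mathbf{770}+825, &&(7)\\
\varepsilon_J^{\mathrm{HS}}&=231+1386+\mathbf{1408}+\mathbf{2750}. &&(8)
\end{aligned}
$$

The characters (1)–(4) and (6) are among the multiplicity-free permutation characters classified in [BL].

Finally, $x_1=\mathrm{Sym}^2(133)-1$ and $133|_H=56+77$. The part of $x_1|_H$ on which $Z(H)$ acts trivially is therefore
$$\mathrm{Sym}^2(56)+\mathrm{Sym}^2(77)-1=\mathbf1+\mathbf{22}+77+\mathbf{154}+154bc+175+231+693+825+2\cdot1056. \tag{9}$$

### Self-duality

In each of $B$ and $b$ the ordinary characters have distinct degrees, so they are real. Hence every simple module in either block is self-dual.

**Lemma 2.** Let $X\neq0$ be a self-dual module in $B$ or $b$.

(a) If $\mathrm{End}(X)=k$, then $X$ is simple.

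(b) If $X$ has no repeated composition factor, then $X$ is semisimple.

(c) If $X$ is indecomposable and not simple, then every constituent of its socle occurs at least twice in $X$.

*Proof.* The head and socle of $X$ are isomorphic. Hence some endomorphism has simple image, which gives (a). In (b), no constituent of the socle can also occur in the radical, so the radical is zero. In (c), the socle lies in the radical. ∎

## 3. Local structure

Let $P\cong3^2$ be a Sylow 3-subgroup of $H$, and put $E=N_H(P)/C_H(P)\cong SD_{16}$. This is a Sylow 2-subgroup of $\mathrm{GL}_2(3)$, and it is transitive on $P\setminus\{1\}$. Fix $Q=\langle u\rangle\le P$ of order 3. The stabilizer of $u$ in $E$ is generated by a reflection $t$, and $P=Q\times R$ with $R=[P,t]$.

By (4), the $B$-component of $k[G/H.2]$ has dimension $3^4\cdot319$. Some summand therefore has a vertex of order at least 9. This vertex lies in a conjugate of $P$ and in a defect group of $B$, so $P$ is a defect group of $B$. The character of this component is nonzero on $3A$, so $u\in3A$.

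Write $C_G(Q)=Q\times A_9$ and $C_H(Q)=Q\times S$, where $S/Z(H)\cong S_5$. As $R=[P,t]$, it lies in both $A_9$ and $S$.

Since $P$ is abelian, every block of $C_G(Q)$ associated with $B$ has defect 2. The group $A_9$ has just one block $\beta$ of defect 1. Its characters have degrees $27,189,216$, and its defect group is generated by a 3-cycle. Thus $\mathrm{Br}_Q$ sends $B$ to $kQ\otimes\beta$, the group $R$ is generated by a 3-cycle, and $C_G(P)=P\times A_6$.

The only block of defect zero of $A_6$ contains the Steinberg module $\mathrm{St}$, of dimension 9. So $\mathrm{Br}_P$ also sends $B$ to a single block, and $N_G(P)/C_G(P)$ is the inertial quotient. This is a $3'$-subgroup of $\mathrm{GL}_2(3)$ containing $E$, so it equals $E$.

The action of $\mathrm{Aut}(A_6)$ on ten points gives a self-dual extension $\sigma$ of $\mathrm{St}$ to $N_G(P)/P$. The indecomposable projective $N_G(P)/P$-modules over $\mathrm{St}$ are the simple modules $\sigma\otimes\mu$, for $\mu\in\mathrm{Irr}(E)$. The linear characters of $E$ have order at most 2. Its other irreducible characters have degree 2 and vanish on $t$.

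The Brauer trees of the principal block of $S$ and of $\beta$ are
$$1-5-4\qquad\text{and}\qquad27-216-189.$$
Each of these blocks has two non-projective indecomposable $p$-permutation modules, interchanged by the square of the Heller operator. One is simple: the trivial module, or the component $27$ of the permutation module of $A_9$ on pairs. The square of the Heller operator also interchanges the two simple modules. This proves:

**(∗)** In these two blocks, every indecomposable $p$-permutation module is simple or projective, and both simple modules are $p$-permutation modules. The simple modules $1,4$ have projective covers of dimensions $6,9$. The simple modules $27,189$ have projective covers of dimensions $243,405$.

**Lemma 3.** The character $x_1$ is that of a $p$-permutation module $X_1$, and $X_1(P)$ is an extension of $\mathrm{St}$.

*Proof.* Let $U$ be the $B$-component of $k[G/A_{12}]$. By (1) it has character $x_1+x_2$, so $\dim U(Q)=54$. By (∗), $U(Q)=27\oplus27$ as an $A_9$-module.

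Take Brauer quotients at $R$. Then $U(P)$ restricts to $N_G(P)\cap C_G(Q)$ as the sum of two isomorphic extensions of $\mathrm{St}$. So $U(P)=\sigma\otimes\rho$, where $\rho$ is a two-dimensional $E$-module on which $t$ acts as a scalar. Hence $\rho$ is a sum of two linear characters. By (P2), $U$ has two summands with vertex $P$, and their characters must be $x_1$ and $x_2$. ∎

From now on we take $\sigma=X_1(P)$. This extension is still self-dual, and so is $X_1$.

## 4. A stable equivalence

The group $N=N_{G\times H}(\Delta P)$ consists of the pairs $(g,h)\in N_G(P)\times N_H(P)$ with the same image in $E$. It acts on the set $P$ by $x\mapsto gxh^{-1}$, computed in $N_G(P)/A_6$. It acts on $\sigma$ through $g$.

The module $kP\otimes\sigma$ is projective and indecomposable for
$$(C_G(P)\times C_H(P))/\Delta P\cong P\times A_6\times O_2(C_H(P)).$$
This subgroup has index 16 in $N/\Delta P$, so the module is also projective and indecomposable for $N/\Delta P$. By (P2) there is an indecomposable $p$-permutation $(B,b)$-bimodule $M$ with vertex $\Delta P$ and
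$$M(\Delta P)=kP\otimes\sigma.$$

Put $F=M\otimes_b-$ and $F'=M^*\otimes_B-$. These functors are exact, adjoint on both sides, and preserve $p$-permutation modules. The lift of $M$ makes $F$ act on ordinary characters, compatibly with reduction modulo 3.

The $k[G\times H]$-module $M$ is self-dual because $M(\Delta P)$ is. As $M$ is projective over $H$, the functor $F$ commutes with duality.

The next two lemmas use standard arguments; compare [KL] and [Ri].

**Lemma 4.** The bimodule $M(\Delta Q)$ induces a Morita equivalence, and $M$ induces a stable equivalence of Morita type.

*Proof.* Let $C=C_G(Q)\times C_H(Q)$. We first show that $M(\Delta Q)$ is indecomposable over $C$.

Since $M$ does not have vertex $\Delta Q$, the module $M(\Delta Q)$ has no projective summand over $N_{G\times H}(\Delta Q)/\Delta Q$. It therefore has none over the subgroup $C/\Delta Q$ of index 2. So a vertex of any $C$-summand properly contains $\Delta Q$, and is conjugate in $G\times H$ to $\Delta P$.

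After conjugating in $C$, this vertex lies in the defect group $P\times P$. It is then the graph of an element of $E$ fixing $u$, so it is $C$-conjugate to $\Delta P$. Thus every $C$-summand contributes a nonzero summand to $M(\Delta P)$. The latter is indecomposable over $C_G(P)\times C_H(P)$, so there is only one $C$-summand.

Now $M(\Delta Q)$ is a summand of
$$\mathrm{Ind}_{\Delta P}^C k=kQ\otimes\mathrm{Ind}_{\Delta R}^{A_9\times S}k.$$
Hence $M(\Delta Q)=kQ\otimes M_0$, where $M_0$ is indecomposable with vertex $\Delta R$ and $M_0(\Delta R)=kR\otimes\mathrm{St}$. This last bimodule induces a Morita equivalence. By (S1), $M_0$ induces a stable equivalence between the principal block of $S$ and $\beta$.

By (∗) and (S2), $M_0$ sends simple modules to non-projective indecomposable $p$-permutation modules, which are simple. So $M_0$ induces a Morita equivalence, and hence so does $M(\Delta Q)$.

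The bimodule $M(\Delta P)=kP\otimes\mathrm{St}$ also induces a Morita equivalence, and the subgroups of order 3 in $P$ are all $E$-conjugate. Apply (S1). ∎

**Lemma 5.** For a $p$-permutation $b$-module $V$ and $D\in\{Q,P\}$, the natural map
$$M(\Delta D)\otimes_{kC_H(D)}V(D)\longrightarrow(FV)(D)$$
is an isomorphism. In particular, $(FV)(P)\cong\sigma\otimes V(P)$ as $N_G(P)$-modules.

*Proof.* By additivity, we may replace $M$ by $k[G\times_PH]$ and $V$ by a permutation module $k\Omega$. Both sides then decompose over the cosets $gP$ with $D^g\le P$. The corresponding part of the right side has basis $\Omega^{D^g}$.

The elements $h\in H$ with $g^{-1}dg=hdh^{-1}$ for all $d\in D$ form one coset $hC_H(D)$. Such elements exist by Section 3. So the corresponding part of the left side has basis $h\Omega^D=\Omega^{D^g}$, and the map is bijective.

The map is equivariant for $N_{G\times H}(\Delta D)$, which gives the last assertion. ∎

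## 5. Recognizing simple images

Call a simple $b$-module $W$ *good* if $FW$ is simple. By (S2), it suffices to prove that all seven simple modules are good.

The next lemma is a one-character version of Broué's criterion [Br3] for Morita equivalence, made possible by self-duality.

**Lemma 6.** If $\psi\in\mathrm{Irr}(b)$ and $F\psi$ is irreducible, then every modular constituent of $\psi$ is good.

*Proof.* Let $P_i$ be the projective cover of $W_i$. By Lemma 4,
$$M^*\otimes_BM\cong b\oplus\bigoplus_{i,j}(P_i\otimes_kP_j^*)^{\oplus n_{ij}},\qquad n_{ij}\ge0.$$
This decomposition lifts by (P1). Let $d_i$ be the multiplicity of $W_i$ in $\psi$. Adjunction gives
$$\langle F\psi,F\psi\rangle=1+\sum_{i,j}n_{ij}d_id_j,\qquad\dim\mathrm{End}(FW_i)=1+n_{ii}.$$
So $d_i>0$ forces $\mathrm{End}(FW_i)=k$. Since $FW_i$ is self-dual, Lemma 2(a) applies. ∎

To compute $F$ on characters, we must exclude projective summands. The following is a variant of the stripping-off argument of [KM, 2.8].

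**Lemma 7.** Let $V$ be an indecomposable $b$-module that is neither simple nor projective. Suppose that its head and socle have only good constituents, and that $\mathrm{rad}\,V/\mathrm{soc}\,V$ is semisimple. Then $FV$ is indecomposable and non-projective.

*Proof.* By Lemma 4, we need only show that $FV$ has no projective summand. Suppose that the projective cover $P_T$ of a simple module $T$ is a summand.

First let $T=FW$ with $W$ good. Then $F'T$ is indecomposable by (S2) and has $W$ as a summand, so $F'T=W$. Write $\underline{\mathrm{Hom}}$ for maps modulo those factoring through a projective module. By adjunction, (S3) and Lemma 4,
$$\mathrm{Hom}(FV,T)\cong\mathrm{Hom}(V,W)\cong\underline{\mathrm{Hom}}(V,W)\cong\underline{\mathrm{Hom}}(FV,T).$$
Comparing dimensions, no nonzero map $FV\to T$ factors through a projective module. The map $FV\to P_T\to T$ is a contradiction.

For any other $T$, neither $F(\mathrm{soc}\,V)$ nor $F(V/\mathrm{rad}\,V)$ has $T$ as a composition factor. Since $P_T$ has head and socle $T$, it lies in $F(\mathrm{rad}\,V)$ and meets $F(\mathrm{soc}\,V)$ trivially. Being injective, it is then a summand of $F(\mathrm{rad}\,V/\mathrm{soc}\,V)$. This contradicts (S2). ∎

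## 6. Proof of Theorem 1

**Step 1: $F\psi_i=x_i$ for $i=1,2,3$.**

By (9), the $b$-component of $X_1|_H$ has composition factors $W_1,W_2,W_3$. It is self-dual, so it is their direct sum by Lemma 2(b).

These three modules are therefore $p$-permutation modules. Their dimensions are $1$ modulo 3, so they have vertex $P$, and the $\mu_i=W_i(P)$ are distinct linear characters of $E$. Each $\mu_i$ is a summand of $\sigma|_{N_H(P)}$.

By (S2) and Lemma 5, $FW_i$ is the indecomposable $p$-permutation module with vertex $P$ and Brauer quotient $\sigma\otimes\mu_i$. In particular, $FW_1=X_1$.

Since $\mu_i^2=1$, the module $\sigma\otimes\mu_i$ has a nonzero $N_H(P)$-fixed vector. It is simple and projective over $N_G(P)/P$. By Frobenius reciprocity it is a summand of $k[N_G(P)/N_H(P)]$, and hence of $k[G/H](P)$.

By (P2), $FW_1,FW_2,FW_3$ are therefore three non-isomorphic summands of $k[G/H]$. By (5), their characters are $x_1,x_2,x_3$ in some order.

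Both $W_1(Q)$ and $W_2(Q)$ have dimension 1, so both are trivial for $C_H(Q)$. By Lemma 5, $(F\psi_2)(u)=(F\psi_1)(u)=27$. Thus $F\psi_2=x_2$ and $F\psi_3=x_3$.

Lemma 6 now shows that $W_1,W_2,W_3$ are good. Also, the Morita equivalence at $Q$ sends $1$ to $27$. It therefore sends the projective module of dimension 9 in (∗) to that of dimension 405.

**Step 2: three modules for HS.**

Let $V_1,V_2,V_3$ be the $b$-components of the induced modules in (6), (7), (8). Here $21$ is the nontrivial summand of the permutation module of $M_{22}$ on 22 points. The $V_i$ are self-dual $p$-permutation modules with characters
$$\psi_1+\psi_2+\psi_4,\qquad\psi_3+\psi_6,\qquad\psi_4+\psi_8.$$

They are relatively $Q$-projective, because $|J|_3=3$ and $21$ lies in a block of defect 1. So every summand has dimension divisible by 3. The degrees of the displayed constituents are $(1,1,1)$, $(1,2)$ and $(1,2)$ modulo 3. Hence each $V_i$ is indecomposable. Their character values at $u$ are $6,9,9$, so each has vertex $Q$.

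The decomposition matrix of $b$ and Lemma 2(c) give the following table. For $V_1$ we also use (P1), which shows that both $W_1$ and $W_2$ occur in the socle.

| | head and socle | factors of $\mathrm{rad}/\mathrm{soc}$ |
|---|---|---|
| $V_1$ | $W_1\oplus W_2$ | $W_4$ |
| $V_2$ | $W_3$ | $W_5$ |
| $V_3$ | $W_4$ | $W_1,W_2,W_6,W_7$ |

In each case $\mathrm{rad}/\mathrm{soc}$ is self-dual, so it is semisimple by Lemma 2(b). By Lemma 7, $FV_1$ and $FV_2$ are indecomposable.

**Step 3: $F\psi_4=x_4$.**

By (2), the $B$-component of $k[G/A_{11}]$ has character $x_1+x_2+x_4$. Let $Y$ be its indecomposable summand containing $x_1$. It is not projective, since $\chi_Y(u)>0$.

We claim that $Y\not\cong X_1$. By (P1), the spaces of maps between $X_1$ and $k[G/A_{11}]$ are one-dimensional in both directions. They are thus obtained from the summand $X_1$ of $k[G/A_{12}]$ through the natural injection and surjection
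$$k[G/A_{12}]\longrightarrow k[G/A_{11}]\longrightarrow k[G/A_{12}].$$
The composite is multiplication by $12=0$. So $X_1$ is not a summand of $k[G/A_{11}]$, as claimed.

By (P1) and (S3), $\underline{\mathrm{Hom}}(Y,X_1)\ne0$. The non-projective part of $F'Y$ is therefore an indecomposable $p$-permutation module that maps onto $W_1=k$ but is not $k$. By (P3) it is $V_1$. Hence $FV_1\cong Y$.

It follows that $x_1+x_2+F\psi_4$ is contained in $x_1+x_2+x_4$. Since $F\psi_4\ne0$ by (S2), we get $F\psi_4=x_4$.

By Lemma 6, $W_4$ is good. By Lemma 7, $FV_3$ is indecomposable too.

**Step 4: $\{F\psi_6,F\psi_8\}=\{x_6,x_8\}$.**

First, no conjugate of $L$ contains $P$. Otherwise we may assume that $P\le L$ and $u\in U_3(8)$. Since $u\in3A$ is not the cube of an element of order 9, it centralizes a subgroup $L_2(8)$ of $L$.

The subgroup $C_L(Q)/Q$ of $A_9$ then contains $L_2(8)$, so it is 2-transitive on the nine points. It also contains a 3-cycle generating $P/Q$. By Jordan's theorem it is $A_9$. This is impossible, because $5\nmid|L|$.

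Let $U$ be the $B$-component of $k[G/L]$. By (3),
$$\chi_U=x_3+x_4+x_6+x_8,\qquad\chi_U(u)=810.$$
We have just seen that no summand of $U$ has vertex $P$. None is projective, since all four constituents are positive at $u$. So every indecomposable summand has vertex $Q$.

The indecomposable projective $S_9$-modules over $\beta$ have dimensions $243,243,405,405$. By (P2), $B$ has exactly four indecomposable $p$-permutation modules with vertex $Q$, and these are their character values at $u$. By Lemma 5 and Steps 1–3, the two with value 405 are $FV_2$ and $FV_3$.

The only solution of $243r+405s=810$ in non-negative integers is $(r,s)=(0,2)$. As $\chi_U$ is multiplicity-free, the two summands of $U$ are not isomorphic. Therefore
$$U\cong FV_2\oplus FV_3.$$
Subtracting $F\psi_3+F\psi_4=x_3+x_4$ gives $F\psi_6+F\psi_8=x_6+x_8$. Both terms on the left are nonzero characters, so both are irreducible.

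By Lemma 6, $W_5,W_6,W_7$ are good. All seven simple modules are now good, so $F$ is a Morita equivalence by (S2).

**Step 5: the remaining labels.**

The equivalence maps $\{\psi_5,\psi_7,\psi_9\}$ onto $\{x_5,x_7,x_9\}$. By Steps 1 and 3, $\dim FW_3=270864$ and $\dim FW_4=1159191$. The decomposition matrix gives
$$(F\psi_7)(1)-(F\psi_5)(1)=\dim FW_3+\dim FW_4=1430055.$$
Among the three available degrees, only $x_7(1)-x_5(1)$ has this value. So $F\psi_i=x_i$ for $i=5,7,9$.

Finally, $W_5$ is a constituent of $\psi_5$, so
$$(F\psi_6)(1)\le270864+x_5(1)<x_8(1).$$
Thus $F\psi_6=x_6$ and $F\psi_8=x_8$. The dimensions of the simple modules follow by subtraction. ∎

## 7. The other non-principal blocks

These cases need no computation with modules in [HMNT] either. We include the arguments for completeness. Characters of defect zero remain irreducible, and the distribution into blocks is read from the ordinary character tables.

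**Characteristic 3.** The only other non-principal block of $G$ of positive defect has defect 1. Its three character degrees force the Brauer tree
$$406296-2031480-1625184.$$

This block and $B$ are each covered by two blocks of $G.2$, interchanged by the sign character. Their irreducible ordinary characters have distinct degrees, as do their irreducible Brauer characters. So all these characters are invariant, and each has one extension in each covering block. The covering blocks therefore have the same decomposition matrices as the blocks they cover.

**Characteristic 2.** The only non-principal block of $G$ of positive defect has semidihedral defect group of order 16 and three simple modules [La1]. Its character degrees are:

- height zero: $214016,\ 1575936,\ 3200000,\ 4561920$;
- height one: $1361920$, three times;
- height two: $2985984$.

Erdmann's classification [Er] allows six decomposition matrices, displayed in and after [Ma, Theorem 2.3]. In four of them, the largest degree has positive height. In a fifth, one height-zero degree is the sum of the other three. Neither happens here.

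The sixth has height-zero rows $(1,0,0)$, $(1,1,0)$, $(1,0,1)$, $(1,1,1)$, height-one rows $(0,1,0)$, and height-two row $(0,0,1)$. So the simple modules have dimensions $214016$, $1361920$ and $2985984$.

These three modules, and the module of defect zero of dimension $3424256$, are invariant under $G.2$. In characteristic 2 each extends uniquely. The decomposition of each ordinary character in the covering blocks is therefore that of its restriction to $G$.

This determines the decomposition matrices of all non-principal blocks of HN and HN.2 in characteristics 2 and 3.
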